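\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}^2_X}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[A Short Proof of the McKean-Vlasov Reduction]{A Short Proof of the McKean-Vlasov Reduction in Finite-State Contract Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

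\begin{abstract}
Carmona and Wang showed that the problem of a principal who contracts with a mean field of finite-state agents is equivalent to a McKean-Vlasov control problem. We give a short, self-contained proof, under weaker hypotheses. It consists of a telescoping sum along the jumps of a path, a geometric series, and the test of one deviation from the equilibrium. It uses no martingale representation theorem, and no existence, uniqueness or comparison theorem for backward stochastic differential equations. We then recover the optimal contract of the linear-quadratic model.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

A regulator who pays a large population to change its behavior rarely observes the effort behind the outcomes. She sees that a person has recovered, moved or changed jobs, and her payments can depend on this record only. Which payment schemes will be accepted? What will people do once each has adjusted to all the others? Which scheme is the cheapest? In contract theory the regulator is the \emph{principal}, the scheme is a \emph{contract}, and the individuals are the \emph{agents}. The last question is an optimization over equilibria. To make it tractable, one looks for a parametrization of the contracts together with the equilibria they produce.

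\vspace{2mm}
The continuous-time theory with one agent goes back to \cite{HM}. Sannikov \cite{San} parametrized contracts by the agent's continuation value, and \cite{CPT} made this into a general method based on Backward Stochastic Differential Equations (BSDEs). The method was carried over to a mean field of diffusions in \cite{EMP}.

\vspace{2mm}
Carmona and Wang \cite{CW} treated agents with finitely many states, and their framework was further applied to epidemics in \cite{ACDL}. Their main result has two parts: the Nash equilibria are the solutions of a McKean-Vlasov BSDE, and the principal's value is therefore that of a forward control problem \cite[Theorems 3.6 and 3.7]{CW}.\footnote{All statement numbers and comments refer to the 2018 arXiv version of \cite{CW}.} The proof starts from the solution of the agent's problem in \cite{CW2}. This rests on a Lipschitz estimate for the minimized Hamiltonian, and on the martingale representation, existence, uniqueness and comparison theorems of \cite{CE1,CE2}. A linear and a nonlinear BSDE are then solved and compared, and their solutions are identified using uniqueness and the Lipschitz continuity of the optimal feedback.

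\vspace{2mm}
We prove both parts without these tools, from two observations. First, an equilibrium comes with an optimal control, so there is no nonlinear equation to solve. It suffices to write the realized cost of this control as a stochastic integral, and to test the deviation suggested by the integrand. Second, the integrand can be read off the paths. Every function of a path is the sum of its increments at the jumps, and is thus an integral against the state process itself. Compensating this integral is a small linear perturbation on a short time interval, and a geometric series inverts it. Besides the change of measure which defines the model, we need only the definition of a jump intensity, the $L^2$ isometry, and the exponential law of holding times.

\vspace{2mm}
These ingredients have precedents. The telescoping identity is the Markov chain version of the pseudo-Clark-Ocone formula of Hillairet, Peyrat and R\'eveillac \cite{HPR}, who obtain it for Poisson functionals from chaos expansions, and who also exploit the event that no further jump occurs. Confortola, Fuhrman and Jacod \cite{CFJ} avoid martingale representation for point process BSDEs by solving an infinite system of differential equations, with a priori estimates in weighted $L^1$ spaces. The preprint \cite{noMRT} avoids it in discrete-time contracting by dynamic programming. Our deviation is a policy improvement step \cite{How}, of the kind used in the martingale approach to jump control \cite{BV,DE} and in \cite{San}. As a statement, Lemma \ref{lem:rep} below is a known linear case of \cite{CE1}. What we contribute is its direct proof, and the resulting short route to the theorem.

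\vspace{2mm}
Section \ref{sec:model} recalls the model and makes explicit the integrability conditions left implicit in \cite{CW}. One correction is needed: the integrands must be taken predictable instead of left-continuous, since both theorems are false otherwise. Section \ref{sec:mkv} contains the whole proof of the main result. Section \ref{sec:lq} applies it to the linear-quadratic model and gives the counterexample for left-continuous integrands.

\section{\textbf{The Model}}\label{sec:model}

\subsection{Notations}
A star denotes transposition, $|\cdot|$ is the Euclidean norm, $E=\{e_1,\dots,e_m\}$ is the standard basis of $\RR^m$, and $\cS$ is its convex hull. A \emph{flow} is a measurable map $p:[0,T]\to\cS$. The symbols $\EE$, $L^2$ and $\|\cdot\|_2$ refer to the measure $\PP$ defined next. For processes, ``a.e.'' refers to $dt\otimes d\PP$.

\subsection{The State of an Agent}
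Let $\Omega$ be the set of c\`adl\`ag paths $[0,T]\to E$ with no jump at $T$. Let $X$ be the canonical process, with $X_{0-}:=X_0$, and let $(\cF_t)$ be its natural filtration. The number $N$ of jumps of $X$ is finite on every path. Under $\PP$, the process $X$ is a Markov chain with initial law $p^\circ$ whose rate matrix $Q^0$ has all off-diagonal entries equal to $1$. Set $\cM_t:=X_t-X_0-\int_0^tQ^0X_{s-}ds$. Integrals against $X$ and $\cM$ are pathwise Stieltjes integrals.

Put $\|z\|_{e_i}^2:=\sum_{j\ne i}(z_j-z_i)^2\le 2m|z|^2$. Let $\cH$ be the space of predictable $\RR^m$-valued processes $Z$ with $\EE\int_0^T\|Z_t\|^2_{X_{t-}}dt<\infty$, the integrability required in \cite[Definition 3.5]{CW}. For such $Z$, the usual isometry reads $\|\int_0^tZ_s^*d\cM_s\|_2^2=\EE\int_0^t\|Z_s\|^2_{X_{s-}}ds$.

The set $\bbA$ of controls consists of the predictable processes with values in a compact set $A\subset\RR^l$. Transition rates are given by a matrix $Q(t,a,p)=[q(t,i,j,a,p)]_{i,j}$, for $t\in[0,T]$, $a\in A$ and $p\in\cS$.

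\begin{hypothesis}\label{hyp:q}
The map $Q$ is Borel, its rows sum to zero, and its off-diagonal entries lie in $(0,C]$ for some constant $C\ge1$.
\end{hypothesis}

Given $\alpha\in\bbA$ and a flow $p$, write $Q_t:=Q(t,\alpha_t,p(t))$. The law $\QQ^{(\alpha,p)}$ of the agent's state has as density process the Dol\'eans-Dade exponential
\begin{equation}\label{eq:density}
\cE_t=\exp\Big(\int_0^tX_{s-}^*(Q_s-Q^0)X_{s-}\,ds\Big)\prod_{s\le t:\,X_s\ne X_{s-}}X_{s-}^*Q_sX_s .
\end{equation}
Since $0<\cE_T\le e^{(m-1)T}C^N$ and $N$ is a Poisson variable, $\QQ^{(\alpha,p)}$ is equivalent to $\PP$, with a density in $L^2$. By Girsanov's theorem for bounded intensities \cite[Chapters VI and VIII]{Bre}, it is a probability measure which agrees with $\PP$ on $\cF_0$ and under which $X$ has the rates $Q_t$. This means that for all nonnegative predictable $\phi^1,\dots,\phi^m$,
\begin{equation}\label{eq:intensity}
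\EE^{(\alpha,p)}\sum_{t:\,X_t\ne X_{t-}}X_t^*\phi_t=\EE^{(\alpha,p)}\int_0^T\sum_{j:\,e_j\ne X_{t-}}\phi^j_t\,X_{t-}^*Q_te_j\,dt .
\end{equation}
The same formula holds under $\PP$, with $Q^0$ in place of $Q_t$. Set
\[
\cM^{(\alpha,p)}_t:=X_t-X_0-\int_0^tQ_s^*X_{s-}\,ds .
\]
We record two consequences of \eqref{eq:intensity}.

\vspace{1mm}
\noindent(a) \emph{If $Z\in\cH$, then $\int_0^TZ_t^*d\cM_t^{(\alpha,p)}$ is integrable and centered under $\QQ^{(\alpha,p)}$.} Apply \eqref{eq:intensity} to the positive and negative parts of $Z_t^*(e_j-X_{t-})$. The right-hand sides are finite by the Cauchy-Schwarz inequality.

\vspace{1mm}
\noindent(b) \emph{If $\alpha=\beta$ a.e., then $\QQ^{(\alpha,p)}=\QQ^{(\beta,p)}$.} Taking $\phi^j_t=\one_{\{\alpha_t\ne\beta_t\}}$ under $\PP$ shows that, almost surely, the controls also agree at all jump times. So the densities \eqref{eq:density} coincide.

\subsection{Contracts and Objective Functions}
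The agent has a running cost $c$, and utilities $u$ and $U$ for running and terminal payments. The principal has costs $c_0$ and $C_0$. All these functions are Borel.

\begin{hypothesis}\label{hyp:c}
The function $U$ is one-to-one, and $\int_0^T|c(t,X_t,\alpha_t,p(t))|dt\in L^2$ for every $\alpha\in\bbA$ and every flow $p$. The latter holds in particular if $c$ is bounded.
\end{hypothesis}

A \emph{contract} is a pair $(r,\xi)$, with $r$ predictable and $\xi$ an $\cF_T$-measurable random variable, such that $\int_0^T|u(r_t)|dt$ and $U(\xi)$ belong to $L^2$. These conditions are implicit in \cite{CW}, where $U$ is inverted and the $L^2$ theory of BSDEs is applied to these data. Further requirements, such as $\xi\in L^2$ in \cite{CW}, may be added to the definition freely, because the proof in Section \ref{sec:mkv} never modifies a contract. The costs of the agent and of the principal are
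\begin{align*}
J^{r,\xi}(\alpha,p)&:=\EE^{(\alpha,p)}\Big[\int_0^T[c(t,X_t,\alpha_t,p(t))-u(r_t)]dt-U(\xi)\Big],\\
J_0^{\alpha,p}(r,\xi)&:=\EE^{(\alpha,p)}\Big[\int_0^T[c_0(t,p(t))+r_t]dt+C_0(p(T))+\xi\Big].
\end{align*}
The first is finite. The second is set to $+\infty$ if it is undefined.

\subsection{Nash Equilibria and the Principal's Problem}

\begin{definition}
A pair $(\alpha,p)$ is a \emph{Nash equilibrium} for the contract $(r,\xi)$ if $\alpha$ minimizes $J^{r,\xi}(\cdot,p)$ over $\bbA$, and $p(t)=\EE^{(\alpha,p)}[X_t]$ for all $t$.
\end{definition}

Given a reservation cost $\kappa$, the principal's value $V(\kappa)$ is the infimum of $J_0^{\alpha,p}(r,\xi)$ over all contracts $(r,\xi)$ and all their Nash equilibria $(\alpha,p)$ such that $J^{r,\xi}(\alpha,p)\le\kappa$. As usual, $\inf\emptyset=+\infty$.

\section{\textbf{Reduction to a McKean-Vlasov Control Problem}}\label{sec:mkv}

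Assumptions \ref{hyp:q} and \ref{hyp:c} are in force from now on.

\subsection{Stopped Paths}
Let $X^t$ be the path $X$ stopped at time $t$. For $0<t<T$, let $X^{t,j}$ be the path which follows $X$ on $[0,t)$ and equals $e_j$ on $[t,T]$. For a measurable $f:\Omega\to\RR$, define
\[
D_tf:=\big(f(X^{t,1}),\dots,f(X^{t,m})\big)^*,\qquad D_0f=D_Tf:=0 .
\]
Each coordinate $X^{t,j}_s$ is adapted and left-continuous as a process in $t$, so $Df$ is predictable. Put $\rho:=e^{(m-1)T}$.

\begin{lemma}\label{lem:stop}
For $0\le s\le s'\le T$, we have on every path
\begin{equation}\label{eq:tele}
f(X^{s'})=f(X^s)+\int_{(s,s']}(D_tf)^*dX_t .
\end{equation}
Moreover,
\begin{equation}\label{eq:bound}
\EE[f(X^s)^2]\le\rho\,\EE[f^2],\qquad \EE\int_0^T|D_tf|^2dt\le\rho(1+T)\,\EE[f^2].
\end{equation}
\end{lemma}

\begin{proof}
The stopped path $X^t$ does not change between jumps. At a jump from $e_i$ to $e_j$ it changes from $X^{t,i}$ to $X^{t,j}$, so $f(X^t)$ increases by $(D_tf)^*(e_j-e_i)$. Summing gives \eqref{eq:tele}.

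Let $\tau\le T$ be a stopping time. Given $\cF_\tau$, there is no jump after $\tau$ with probability $e^{-(m-1)(T-\tau)}\ge1/\rho$, and in that case $X=X^\tau$. Hence for $B\in\cF_\tau$,
\[
\EE[f(X^\tau)^2\one_B]\le\rho\,\EE[f^2\one_{B\cap\{X=X^\tau\}}].
\]
The choice $\tau=s$, $B=\Omega$ gives the first bound. Now take for $\tau$ the $k$-th jump time $\tau_k$ (equal to $T$ if $N<k$), and $B=\{N\ge k\}$. Then $B\cap\{X=X^\tau\}=\{N=k\}$, and these events are disjoint. By \eqref{eq:intensity} under $\PP$,
\[
\EE\int_0^T\sum_{j:\,e_j\ne X_{t-}}f(X^{t,j})^2dt=\sum_{k\ge1}\EE[f(X^{\tau_k})^2\one_{\{N\ge k\}}]\le\rho\,\EE[f^2].
\]
The remaining coordinate of $D_tf$ equals $f(X^t)$ for all but finitely many $t$. By the first bound, it contributes at most $\rho T\,\EE[f^2]$.
\end{proof}

\begin{lemma}\label{lem:rep}
Fix $\alpha\in\bbA$ and a flow $p$. For every $\eta\in L^2(\cF_T)$ there are an $\cF_0$-measurable $Y_0$ and a process $Z\in\cH$ such that $\eta=Y_0+\int_0^TZ_t^*d\cM^{(\alpha,p)}_t$ a.s.
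\end{lemma}

\begin{proof}
Choose $\delta>0$ with $\delta m^2C^2\rho(1+T)\le1/4$, and let $0\le s<s'\le T$ with $s'-s\le\delta$. For $f\in L^2(\cF_{s'})$ set
\[
Kf:=\int_s^{s'}X_{t-}^*Q(t,\alpha_t,p(t))\,D_tf\,dt .
\]
The rows of $Q$ have norm at most $mC$, so \eqref{eq:bound} and the Cauchy-Schwarz inequality give $\|Kf\|_2\le\frac12\|f\|_2$. Thus $K$ is a well-defined linear operator on $L^2(\cF_{s'})$, and any $\eta$ in this space equals $f-Kf$ with $f:=\sum_{n\ge0}K^n\eta$. Since $f$ is $\cF_{s'}$-measurable, $f=f(X^{s'})$, and \eqref{eq:tele} yields
\[
\eta=f-Kf=f(X^s)+\int_{(s,s']}(D_tf)^*d\cM_t^{(\alpha,p)} .
\]
By \eqref{eq:bound}, $Df\in\cH$ and $f(X^s)\in L^2(\cF_s)$. Start with $s'=T$, take $Z=Df$ on $(s,s']$, and repeat with $f(X^s)$ in place of $\eta$. Time $0$ is reached after finitely many steps.
\end{proof}

\subsection{The Cost of a Deviation}
The agent's Hamiltonian is
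\[
H(t,x,z,a,p,v):=c(t,x,a,p)-v+x^*(Q(t,a,p)-Q^0)z .
\]

\begin{hypothesis}\label{hyp:min}
The function $a\mapsto H(t,x,z,a,p,v)$ has a unique minimizer $\hat a(t,x,z,p)$ in $A$, and $\hat a$ is Borel.
\end{hypothesis}

We denote the minimum by $\hat H(t,x,z,p,v)$. When a contract, a flow $p$ and a process $Z$ are given, we abbreviate
\[
H_t(\beta):=H(t,X_{t-},Z_t,\beta_t,p(t),u(r_t)),\qquad \hat H_t:=\hat H(t,X_{t-},Z_t,p(t),u(r_t)).
\]

\begin{lemma}\label{lem:dev}
Fix a contract $(r,\xi)$, a flow $p$ and $\alpha\in\bbA$. There are an $\cF_0$-measurable $Y_0$ and a process $Z\in\cH$ such that
\begin{equation}\label{eq:contract}
-U(\xi)=Y_0-\int_0^TH_t(\alpha)dt+\int_0^TZ_t^*d\cM_t .
\end{equation}
For every such pair $(Y_0,Z)$ and every $\beta\in\bbA$,
\begin{equation}\label{eq:dev}
J^{r,\xi}(\beta,p)=\EE[Y_0]+\EE^{(\beta,p)}\int_0^T[H_t(\beta)-H_t(\alpha)]dt .
\end{equation}
\end{lemma}

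\begin{proof}
Let $\Gamma^\beta:=\int_0^T[c(t,X_t,\beta_t,p(t))-u(r_t)]dt-U(\xi)\in L^2$ be the realized cost of $\beta$. By the definitions of $H$ and $\cM^{(\beta,p)}$, any $Z\in\cH$ satisfies
\[
\Gamma^\beta-\int_0^TZ_t^*d\cM_t^{(\beta,p)}=-U(\xi)+\int_0^TH_t(\beta)dt-\int_0^TZ_t^*d\cM_t .
\]
Taking $\beta=\alpha$, we see that \eqref{eq:contract} is the representation of $\Gamma^\alpha$ supplied by Lemma \ref{lem:rep}. When \eqref{eq:contract} holds, the right-hand side equals $Y_0+\int_0^T[H_t(\beta)-H_t(\alpha)]dt$. Taking expectations under $\QQ^{(\beta,p)}$ and using (a) gives \eqref{eq:dev}.
\end{proof}

\subsection{Characterization of the Nash Equilibria}
The McKean-Vlasov BSDE of \cite{CW}, with its equation for the density solved by \eqref{eq:density}, is
\begin{gather}
Y_t=-U(\xi)+\int_t^T\hat H_s\,ds-\int_t^TZ_s^*d\cM_s,\label{eq:back}\\
\alpha_t=\hat a(t,X_{t-},Z_t,p(t)),\qquad \QQ=\QQ^{(\alpha,p)},\qquad p(t)=\EE^{\QQ}[X_t].\label{eq:fix}
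\end{gather}
A solution is a tuple $(Y,Z,\alpha,p,\QQ)$ satisfying these equations, with $Y$ adapted and c\`adl\`ag, $\EE\int_0^TY_t^2dt<\infty$, $Z\in\cH$, $\alpha\in\bbA$, and $p$ a flow. Equation \eqref{eq:back} is equivalent to $Y_T=-U(\xi)$ together with
\begin{equation}\label{eq:forw}
Y_t=Y_0-\int_0^t\hat H_s\,ds+\int_0^tZ_s^*d\cM_s .
\end{equation}
The integrability of $Y$ is automatic. Indeed, $Y_0$ takes finitely many values, and
\[
|\hat H_t|\le|c(t,X_{t-},\alpha_t,p(t))|+|u(r_t)|+mC\|Z_t\|_{X_{t-}},
\]
so \eqref{eq:forw} and the isometry give $\sup_t\|Y_t\|_2<\infty$.

\begin{theorem}\label{thm:nash}
Let Assumptions \ref{hyp:q}, \ref{hyp:c} and \ref{hyp:min} hold, and fix a contract $(r,\xi)$.

\noindent(i) If $(Y,Z,\alpha,p,\QQ)$ solves \eqref{eq:back}--\eqref{eq:fix}, then $(\alpha,p)$ is a Nash equilibrium and $J^{r,\xi}(\alpha,p)=\EE[Y_0]$.

\noindent(ii) If $(\alpha,p)$ is a Nash equilibrium, then \eqref{eq:back}--\eqref{eq:fix} has a solution $(Y,Z,\beta,p,\QQ)$ with $\beta=\alpha$ a.e.
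\end{theorem}

\begin{proof}
(i) Here $H_t(\alpha)=\hat H_t$, so \eqref{eq:contract} holds. The integrand in \eqref{eq:dev} is nonnegative for every $\beta$, and vanishes for $\beta=\alpha$. Hence $\alpha$ is optimal, with cost $\EE[Y_0]$. The condition on $p$ is part of \eqref{eq:fix}.

(ii) Take $(Y_0,Z)$ from Lemma \ref{lem:dev}, and test the deviation $\beta_t:=\hat a(t,X_{t-},Z_t,p(t))$. By the optimality of $\alpha$ and \eqref{eq:dev},
\[
0\le J^{r,\xi}(\beta,p)-J^{r,\xi}(\alpha,p)=\EE^{(\beta,p)}\int_0^T[\hat H_t-H_t(\alpha)]dt .
\]
The integrand is nonpositive and $\QQ^{(\beta,p)}$ is equivalent to $\PP$, so $H_t(\alpha)=\hat H_t$ a.e. Since the minimizer is unique, $\alpha=\beta$ a.e. By (b), $\QQ^{(\beta,p)}=\QQ^{(\alpha,p)}$, so $\beta$ satisfies \eqref{eq:fix}. Define $Y$ by \eqref{eq:forw}. Then \eqref{eq:contract} says that $Y_T=-U(\xi)$.
\end{proof}

\subsection{The Principal's Problem}
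Now regard $Y_0$, $Z\in\cH$ and $r$ as controls of the forward system \eqref{eq:fix}--\eqref{eq:forw}, and define
\[
\tilde V(\kappa):=\inf\,\EE^{\QQ}\Big[\int_0^T[c_0(t,p(t))+r_t]dt+C_0(p(T))+U^{-1}(-Y_T)\Big].
\]
The infimum runs over all controls with $\EE[Y_0]\le\kappa$, and all corresponding solutions, for which $(r,U^{-1}(-Y_T))$ is a contract. If $U$ is onto and no further requirement is placed on contracts, this last condition only asks that $\int_0^T|u(r_t)|dt\in L^2$. In \cite{CW} each control is tacitly assumed to determine one solution. We do not need this.

\begin{theorem}\label{thm:main}
Under Assumptions \ref{hyp:q}, \ref{hyp:c} and \ref{hyp:min}, $V(\kappa)=\tilde V(\kappa)$ for every $\kappa$.
\end{theorem}

\begin{proof}
A solution of the forward system solves \eqref{eq:back} with $\xi:=U^{-1}(-Y_T)$. By Theorem \ref{thm:nash}(i), it gives an equilibrium for $(r,\xi)$ in which the agent's cost is $\EE[Y_0]$. Conversely, by Theorem \ref{thm:nash}(ii) and (b), every equilibrium of every contract arises in this way, up to a null set which affects neither cost. In both directions the principal's cost is the same expectation. The two infima are therefore taken over the same set of numbers.
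\end{proof}

\begin{remark}
Theorems \ref{thm:nash} and \ref{thm:main} are Theorems 3.6 and 3.7 of \cite{CW}. The two Lipschitz conditions imposed there, on $q$ in Assumption 2.1(iii) and on $\hat a$ in Assumption 3.1, have not been used.
\end{remark}

\section{\textbf{The Linear-Quadratic Model}}\label{sec:lq}

\subsection{Setup}
As in \cite[Section 4]{CW}, let $A=[\underline\alpha,\bar\alpha]\subset\RR^+$, $U(\xi)=\xi$, and
\[
q(t,i,j,a,p)=\bar q_{i,j}(t,p)+\lambda_{i,j}(a-\underline\alpha)\quad(i\ne j),\qquad c(t,e_i,a,p)=c_1(t,e_i,p)+\frac{\gamma_i}2a^2 .
\]
Here $\bar q_{i,j}>0$ and $c_1$ are continuous, $\gamma_i>0$, $\lambda_{i,j}\ge0$, and $\Lambda_i:=\sum_{j\ne i}\lambda_{i,j}>0$. Our three assumptions hold. Let $\hat r$ be a minimizer of $r-u(r)$, assumed to exist.

Call \emph{plan} a pair $(\tilde\alpha,\pi)$, where $\tilde\alpha:[0,T]\to A^m$ is measurable and the flow $\pi$ satisfies
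\begin{equation}\label{eq:plan}
\pi_j(t)=p^\circ_j+\int_0^t\sum_{i=1}^m\pi_i(s)\,q(s,i,j,\tilde\alpha^i_s,\pi(s))\,ds,\qquad 1\le j\le m .
\end{equation}

\subsection{The Optimal Contract}
Any plan can be implemented by paying a bonus each time the agent leaves a state.

\begin{proposition}\label{prop:impl}
Given a plan $(\tilde\alpha,\pi)$, set $\alpha_t:=\tilde\alpha^i_t$ and $Z_t:=(\gamma_i\tilde\alpha^i_t/\Lambda_i)e_i$ on $\{X_{t-}=e_i\}$, and
\begin{equation}\label{eq:xi}
\xi:=-\kappa+\int_0^T\big[c(t,X_t,\alpha_t,\pi(t))-u(\hat r)+X_{t-}^*Q(t,\alpha_t,\pi(t))Z_t\big]dt-\int_0^TZ_t^*dX_t .
\end{equation}
Then $(\alpha,\pi)$ is a Nash equilibrium for the contract $(\hat r,\xi)$, and $J^{\hat r,\xi}(\alpha,\pi)=\kappa$.
\end{proposition}

\begin{proof}
The variable $\xi$ is bounded by a multiple of $1+N$, so it is in $L^2$. On $\{X_{t-}=e_i\}$, the Hamiltonian at $Z_t$ is $\frac{\gamma_i}2(a-\tilde\alpha^i_t)^2$ plus terms free of $a$, so $\alpha_t$ minimizes it. With the argument of $q$ frozen at $\pi$, equation \eqref{eq:plan} is linear. Both $\pi$ and the marginals of $\QQ^{(\alpha,\pi)}$ solve it, so they coincide. Thus \eqref{eq:fix} holds. Finally, \eqref{eq:xi} says that $\xi=-Y_T$, where $Y$ is given by \eqref{eq:forw} with $Y_0=\kappa$. Apply Theorem \ref{thm:nash}(i).
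\end{proof}

\begin{theorem}\label{thm:lq}
Let $c_0$ and $C_0$ be continuous. Then the function
\[
I(\tilde\alpha,\pi):=\int_0^T\Big[c_0(t,\pi(t))+\sum_{i=1}^m\pi_i(t)\,c(t,e_i,\tilde\alpha^i_t,\pi(t))\Big]dt+C_0(\pi(T))
\]
attains its minimum $W$ over all plans, and $V(\kappa)=W-\kappa+T(\hat r-u(\hat r))$. For any minimizing plan, the contract of Proposition \ref{prop:impl} is optimal.
\end{theorem}

\begin{proof}
Let $(\alpha,p)$ be an equilibrium for $(r,\xi)$ with $J^{r,\xi}(\alpha,p)\le\kappa$. Following \cite{CW}, set $\tilde\alpha^i_t:=\EE^{(\alpha,p)}[\alpha_t\,|\,X_{t-}=e_i]$, or $\underline\alpha$ if the event is null. Since $\cM^{(\alpha,p)}$ is centered and $q$ is affine in $a$, the pair $(\tilde\alpha,p)$ is a plan. The terminal payment cancels when the two costs are added, so Jensen's inequality gives
\[
J_0^{\alpha,p}(r,\xi)+\kappa\ge J_0^{\alpha,p}(r,\xi)+J^{r,\xi}(\alpha,p)\ge I(\tilde\alpha,p)+T(\hat r-u(\hat r)).
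\]
Both inequalities are equalities for the contracts of Proposition \ref{prop:impl}. It remains to see that $I$ has a minimizer. Along a subsequence of a minimizing sequence, the controls converge weakly in $L^2(0,T)$ and the flows, being uniformly Lipschitz, converge uniformly. Equation \eqref{eq:plan} passes to the limit because it is affine in the control. The limit is a minimizer because $I$ is convex in the control.
\end{proof}

\begin{remark}
When the data are $C^1$, a minimizing plan is found exactly as in \cite[Section 4.3]{CW}. Let $\tilde H(t,\pi,y,a)$ be the integrand of $I$ plus $\sum_{i,j}\pi_i\,q(t,i,j,a^i,\pi)y_j$. Pontryagin's principle \cite[Section I.6]{FS} provides $y$ with $\dot y=-\partial_\pi\tilde H$ and $y(T)=\nabla C_0(\pi(T))$, such that $\tilde\alpha_t$ minimizes $\tilde H(t,\pi(t),y(t),\cdot)$ for almost every $t$. Since $\pi_i(t)>0$ for $t>0$, this makes $\tilde\alpha^i_t$ the projection onto $A$ of $-\gamma_i^{-1}\sum_{j\ne i}\lambda_{i,j}(y_j(t)-y_i(t))$. If this forward-backward system has a unique solution, as \cite[Theorem 4.3]{CW} presupposes, that solution is the minimizing plan. Formula \eqref{eq:xi} corrects the one printed there in three respects: the sign and normalization of $Z$, the term $u(\hat r)$ in place of $\hat r$, and equality in the participation constraint.
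\end{remark}

\subsection{Why the Integrands Must Be Predictable}
Take $m=T=2$, $p^\circ=e_1$, $A=[1,3]$, off-diagonal rates $q=a$, cost $c=a^2/2$, and let $u$ and $U$ be the identity. All the assumptions of \cite{CW} hold. Let $\theta(t):=2+\sin\frac1{1-t}$ for $t<1$, and $\theta(t):=2$ for $t\ge1$. The plan with $\tilde\alpha^1=\tilde\alpha^2=\theta$ has
\[
\dot\pi_1(t)=-\theta(t)\exp\Big(-2\int_0^t\theta(s)ds\Big),
\]
which is continuous on $(0,1)$ and has no limit as $t\uparrow1$. By Proposition \ref{prop:impl}, $\pi$ is the flow of an equilibrium.

If $Z$ is left-continuous in \eqref{eq:fix}, then so is $\alpha$. By dominated convergence, $p$ is then the primitive of the bounded left-continuous function $t\mapsto\EE^{\QQ}[Q_t^*X_{t-}]$, and hence $p\ne\pi$. So Theorem \ref{thm:nash}(ii) fails for left-continuous integrands.

Theorem \ref{thm:main}, which assumes no regularity of $c_0$, fails as well. Take $C_0=0$, and let $c_0(t,p):=|p-\pi(t)|^{-1}$ for $p\ne\pi(t)$ and $c_0(t,\pi(t)):=0$. Every Lipschitz flow $p\ne\pi$ starting from $p^\circ$ has $\int_0^Tc_0(t,p(t))dt=+\infty$. Thus $V(\kappa)<+\infty$, whereas the infimum defining $\tilde V(\kappa)$, restricted to left-continuous $Z$, is $+\infty$.

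\end{document}
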